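\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\CT}{\mathcal{C}^{\mathrm{Tx}}}
\newcommand{\Cs}{C_{\mathrm{sum}}^{\mathrm{Tx}}}
\newcommand{\Cu}{\overline{\mathcal{C}}}
\newcommand{\Cl}{\underline{\mathcal{C}}}
\newcommand{\B}{\bar{B}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{The Exact Gap between the Energy Harvesting Gaussian MAC and the AWGN MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user Gaussian multiple access channel (MAC) with energy harvesting transmitters, finite batteries, and a receiver that does not observe the energy arrivals. Its capacity region was known to be within $2.85+K$ bits of that of the AWGN MAC with average power constraints. We show that the worst-case gap, over all battery sizes and all joint distributions of the arrivals, is $\frac12\log_2\ln K+o(1)$ bits. In particular, no constant gap is possible. For independent and identically distributed users we give a different single-letter formula that does approximate the whole capacity region within a constant, and we determine the sum-capacity up to $o(1)$ as $K\to\infty$.
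\end{abstract}

\section{Introduction}

A network of self-powered sensors may have a very large number of transmitters reporting to one receiver. Each sensor knows how much energy it has collected, but the receiver cannot be expected to know this for all of them. It is therefore important to understand how the cost of this missing information grows with the size of the network.

Inan, Shaviv and \"Ozg\"ur \cite{inan} expressed the capacity region of the $K$-user energy harvesting Gaussian MAC as an $n$-letter limit and compared it with the region of the AWGN MAC with the same average powers. They obtained a gap of $1.77$ bits when the receiver observes the arrivals, and of $2.85+K$ bits when it does not. Since the sum-capacity grows only logarithmically in $K$, the second bound is vacuous for large networks.

In this paper we determine the gap in the second case. We show that it is at most $\frac12\log(\ln K+9)+1.9$ bits for every $K$, and that its worst-case value is $\frac12\log\ln K+o(1)$. The reason for the converse is as follows. Among $K$ independent users, some have always just gone through about $\ln K$ slots without energy. If such a run changes what a user transmits, the change acts as noise at the receiver. Each user must therefore make one battery last for order $\ln K$ slots. For independent and identically distributed users, we capture this effect by an effective power that replaces the mean arrival rate, and recover a constant-gap approximation for all $K$.

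The point-to-point channel was solved for an infinite battery in \cite{ozel}, and studied for finite batteries in \cite{dong,jog,mao,shaviv}. The MAC with no batteries or infinite batteries is treated in \cite{rajesh,coop}. The closest work to ours is \cite{inan}, and we know of no later improvement of its bounds. Our inner bound follows \cite{dong,shaviv,inan} in paying for the entropy of the power levels. It takes uniform inputs and the entropy power inequality from \cite{jog,shaviv,inan}, and geometrically decreasing energy use from \cite{dong}. That spending below the mean makes depletion exponentially rare is known \cite{srivastava}. Our effective power is the effective capacity of \cite{wu} applied to the energy queue; see \cite{akin} for related uses. The main new ingredient is the outer bound. It rests on an entropy estimate in the spirit of the Kolmogorov--Rogozin inequality \cite{rogozin}, which we derive from a moment bound on the Hellinger distance of the kind studied in \cite{nishiyama}.

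\section{System Model}

We write $\log$ for the base-2 logarithm, $\ln$ for the natural one, and $\|\cdot\|$ for the Euclidean norm. Let $\mk=\{1,\dots,K\}$. Rate vectors $\bR$ are nonnegative, $R(\mi)=\sum_{i\in\mi}R_i$, and $\mi$ ranges over the nonempty subsets of $\mk$.

The model is that of \cite{inan}. The output at time $t$ is $Y_t=X_{1t}+\dots+X_{Kt}+N_t$, with i.i.d.\ noise $N_t\sim\mathcal N(0,1)$. User $i$ has an initially empty battery of size $\B_i$ and must satisfy
\begin{equation}\label{eq:battery}
X_{it}^2\le B_{it},\qquad B_{it}=\min\{B_{i(t-1)}-X_{i(t-1)}^2+E_{it},\,\B_i\}.
\end{equation}
The arrival vectors $(E_{1t},\dots,E_{Kt})$ are i.i.d.\ over time, with an arbitrary joint distribution across users. Each $E_{it}$ takes finitely many values in $[0,\B_i]$ and has mean $\mu_i>0$. The messages $W_i$ are independent and uniform, and $X_{it}$ is a function of $(W_i,E_i^t)$. The receiver sees only $Y^n$. We denote the capacity region under the average error criterion by $\CT$, and the sum-capacity by $\Cs$.

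We call the users \emph{identical} if they have a common battery size $\B$ and their arrivals have a common marginal distribution, that of a variable $E$ with mean $\mu$. We call them \emph{independent} if their arrival processes are mutually independent.

As in \cite{inan}, let
\[
\Cl(\gamma)=\Big\{\bR:\ R(\mi)\le\tfrac12\log\Big(1+\sum_{i\in\mi}\mu_i\Big)-\gamma\ \text{ for every }\mi\Big\},
\]
and let $\Cu=\Cl(0)$ be the AWGN region. A single weak user makes $\Cl(\gamma)$ empty, so we also measure the gap from a region $\mathcal A$ to $\CT$ by
\[
d(\mathcal A)=\sup_{\bR\in\mathcal A}\ \min_{\bR'\in\CT}\ \sum_{i\in\mk}|R_i-R_i'|.
\]
Note that this is the total loss of all users, not the loss per user.

\section{Equivalent Channel Model}

A Shannon strategy \cite{shannon} of length $n$ for user $i$ is a sequence of maps $e_i^t\mapsto x_{it}$, $t\le n$, that satisfies \eqref{eq:battery} for every arrival sequence. Call a set function $g$ \emph{attainable} if, for some $n$ and some independent random strategies $U_1,\dots,U_K$,
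\[
g(\mi)=\tfrac1n I(U_{\mi};Y^n\mid U_{\mi^c}).
\]
We use two results of \cite{inan}. First, $\CT$ is closed and convex, and for each attainable $g$ the set $\{\bR:R(\mi)\le g(\mi)\text{ for every }\mi\}$ is a polymatroid with rank function $g$ contained in $\CT$ \cite[Theorem 1, Appendices A and E]{inan}. Second, $\CT\subseteq\Cu$ \cite[Proposition 1]{inan}.

The next lemma, proved in Appendix~\ref{app:inner}, allows the strategies to depend on the decoding order.

\begin{lemma}\label{lem:chain}
Let $f$ be a set function and $\gamma\ge0$. Suppose that for every ordering of the users and every $\epsilon>0$ there is an attainable $g$ with $g(\mi_k)\ge f(\mi_k)-\gamma-\epsilon$ for $k=1,\dots,K$, where $\mi_k$ consists of the first $k$ users. Then $\Cs\ge f(\mk)-\gamma$,
\[
d\big(\{\bR:R(\mi)\le f(\mi)\ \forall\mi\}\big)\le\gamma,\quad\text{and}\quad
\{\bR:R(\mi)\le f(\mi)-\gamma\ \forall\mi\}\subseteq\CT .
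\]
\end{lemma}

\section{Gap to the AWGN Capacity Region}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
(a) There are numbers $\gamma_K$ with
\[
\gamma_K\le\tfrac12\log(\ln K+9)+1.9\ \text{ for all }K\ge1,\qquad
\gamma_K=\tfrac12\log\ln K+o(1)\ \text{ as }K\to\infty,
\]
such that every $K$-user energy harvesting MAC satisfies $\Cl(\gamma_K)\subseteq\CT$ and $d(\Cu)\le\gamma_K$.

(b) Let $\epsilon>0$ and $\gamma=\frac12\log\ln K-\epsilon$. For all sufficiently large $K$ there is a MAC with $K$ independent identical users and Bernoulli arrivals for which $\Cl(\gamma)\not\subseteq\CT$ and $d(\Cu)>\gamma$.
\end{theorem}

Part (a) improves the gap $2.85+K$ of \cite[Theorem 4]{inan} for every $K$. It gives $3.49$ bits for one user, compared with $3.85$ in \cite{shaviv}, and less than $4.2$ bits for a million users. Part (b) shows that $\gamma_K$ is optimal up to a vanishing term, in both senses of the gap. The two parts are proved in Appendices~\ref{app:gap} and~\ref{app:sum}, using the bounds of the next section.

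\section{Capacity Bounds}

For $L>0$, define the \emph{effective power} of user $i$ as
\[
P_i(L)=-\frac{\B_i}{L}\ln\E\big[e^{-LE_{i1}/\B_i}\big].
\]
The function $LP_i(L)$ is concave and nondecreasing and vanishes at $0$, so $P_i(L)$ is nonincreasing. Moreover,
\begin{equation}\label{eq:P}
\frac{\mu_i}{1+L}\le P_i(L)\le\mu_i\le\B_i .
\end{equation}
The middle inequality is Jensen's. The first follows from $e^{-Lx}\le1-x(1-e^{-L})$ on $[0,1]$ and $1-e^{-L}\ge L/(1+L)$. For identical users we write $P(L)$.

The uniform distribution on the ball of radius $\sqrt{\ell Q}$ in $\mathbb R^\ell$ has entropy $\frac\ell2\log(2\pi e\,\kappa(\ell)Q)$, where
\[
\kappa(\ell)=\frac{\ell/2}{e\,\Gamma(\ell/2+1)^{2/\ell}}.
\]
The ball contains the cube $[-\sqrt Q,\sqrt Q]^\ell$, so $\kappa(\ell)\ge2/(\pi e)$. Since $\Gamma(x+1)\le x^x$ for $x\ge1$, we have $\kappa(\ell)\ge1/e$ for $\ell\ge2$. By Stirling's formula, $\kappa(\ell)\to1$.

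In our inner bound, user $i$ spends at most a fraction $\alpha$ of its battery size in each frame of $\ell_i$ slots. It has to lower its power with probability at most $\delta_i$.

\begin{proposition}\label{prop:inner}
Fix $\alpha\in(0,1/3)$. For each user choose $L_i>0$ with $\delta_i:=e^{-(1-3\alpha)L_i}\le1/2$, and an integer
\begin{equation}\label{eq:ell}
\ell_i\ge\Big(\alpha+\frac{\ln2}{L_i}\Big)\frac{\B_i}{P_i(L_i)} .
\end{equation}
Put $Q_i=\alpha\B_i/\ell_i$ and $c_i=\delta_i\min\{\ln(e/\delta_i)/\ell_i,\ Q_i/2\}\log e$. For every $\epsilon>0$ there is an attainable $g$ such that, for every $\mi$,
\begin{equation}\label{eq:inner}
g(\mi)\ge\frac12\log\Big(1+\sum_{i\in\mi}\kappa(\ell_i)4^{-\delta_i}Q_i\Big)-\sum_{i\in\mk}c_i-\epsilon .
\end{equation}
\end{proposition}

The outer bound says that the useful power of a user is limited by what it can spend in an unfavorable window of $T$ slots, provided that such windows are not too rare.

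\begin{proposition}\label{prop:outer}
Consider $K$ independent identical users. Let $T\ge1$ be an integer and $S$ a sum of $T$ independent copies of $E$. Let $s\ge0$ satisfy $\delta:=\Pr(S\le s)>0$, and let $\xi\ge\B+s$ and $\lambda\ge1$. Put
\[
A=\frac1T\Big(\B+s+\frac{\E[(\B+S)^2]}{\xi}\Big),\qquad\sigma=1+4\xi .
\]
Then
\begin{equation}\label{eq:outer}
\Cs\le\frac12\log\bigg[1+\Big(\sqrt{KA}+\sqrt{2\lambda\sigma/\delta}\Big)^2+\lambda^{-2/7}\Big(1+K\mu+\frac{K\B}{T}\Big)\bigg].
\end{equation}
\end{proposition}

The propositions are proved in Appendices~\ref{app:inner} and~\ref{app:outer}. For independent identical users they match within a constant. Define
\[
\Lambda_k=\ln\Big(e+\frac{k\mu}{1+\B}\Big),\qquad F(k)=\frac12\log\big(1+kP(\Lambda_k)\big),
\]
and let $\mathcal F(c)=\{\bR:R(\mi)\le F(|\mi|)+c\text{ for every }\mi\}$.

\begin{theorem}\label{thm:const}
For any number of independent identical users, any battery size and any arrival distribution,
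\[
\mathcal F(-4)\subseteq\CT\subseteq\mathcal F(3),\qquad d(\mathcal F(3))\le7,\qquad F(K)-4\le\Cs\le F(K)+3 .
\]
Independence is needed only for $\CT\subseteq\mathcal F(3)$ and for the upper bound on $\Cs$.
\end{theorem}

The proof is in Appendix~\ref{app:gap}. Unlike the point-to-point approximation in \cite{shaviv}, this one depends on more than the mean of the arrivals. The lower tail of their distribution and the battery size matter more as the number of users grows.

\section{Sum-Capacity for a Large Number of Users}

When the arrival distribution is fixed and $K$ grows, the gap between our bounds vanishes. Let $e_0$ be the smallest value that $E$ takes with positive probability, and let $p_0=\Pr(E=e_0)$. We prove the following in Appendix~\ref{app:sum}.

\begin{theorem}\label{thm:sum}
Fix the distribution of $E/\B$ and a number $b>0$. For $K$ independent identical users,
\[
\Cs=\frac12\log\bigg(K\Big(e_0+\frac{\B\ln(1/p_0)}{\ln K}\Big)\bigg)+o(1)
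\]
as $K\to\infty$, uniformly in $\B\ge b$.
\end{theorem}

By Theorem~\ref{thm:main}, the ratio of $\Cs$ to $\frac12\log(1+K\mu)$ tends to one for identical users with any correlation. By Theorem~\ref{thm:sum}, for independent users the difference tends to $\frac12\log(\mu/e_0)$ if $e_0>0$, and to infinity if $e_0=0$.

Whether correlation between the arrivals helps or hurts was asked in \cite{inan}. For identical users, Theorem~\ref{thm:const} shows that independence is the worst case up to a constant: any rate vector achievable under independence is within a total of $7$ bits of the capacity region under any other joint distribution. The gain from correlation, on the other hand, is unbounded. By \cite[Propositions 4 and 6]{inan}, the sum-capacity is within $3.85$ bits of $\frac12\log(1+K\mu)$ if all users have the same arrivals, or if the receiver observes the arrivals. Hence, when $\Pr(E=0)>0$, either change raises the sum-capacity of independent users by $\frac12\log\ln K+O(1)$.

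\section{Conclusion}

Without energy information at the receiver, the worst-case gap between the energy harvesting MAC and the AWGN MAC is $\frac12\log\ln K+o(1)$, which corresponds to a factor $\ln K$ in power. For independent identical users, replacing the mean arrival rate by an effective power gives the capacity region within a universal constant. We have not optimized the numerical constants. A constant-gap formula for every individual channel, with non-identical or partially correlated users, remains open.

\appendices

\section{Capacity Inner Bound}\label{app:inner}

\subsection{Proof of Lemma~\ref{lem:chain}}

Take $\mathbf w\in[0,1]^K$. Number the users so that $w_1\ge\dots\ge w_K$, put $w_{K+1}=0$, and take the function $g$ for this ordering. The polymatroid vertex $R_k^*=g(\mi_k)-g(\mi_{k-1})$, with $g(\mi_0)=0$, lies in $\CT$. Its sum rate is $g(\mk)$, which gives the first claim.

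Let $\bR$ satisfy $R(\mi)\le f(\mi)$ for every $\mi$. Summation by parts gives
\[
\mathbf w\cdot\bR^*=\sum_{k}(w_k-w_{k+1})g(\mi_k)\ge\sum_k(w_k-w_{k+1})\big(R(\mi_k)-\gamma-\epsilon\big)\ge\mathbf w\cdot\bR-\gamma-\epsilon .
\]
Hence $\mathbf w\cdot\bR\le\gamma+\max_{\bR'\in\CT}\mathbf w\cdot\bR'$. This extends to all $\mathbf w\in[-1,1]^K$. Indeed, replacing negative weights by zero cannot decrease the left side, and it leaves the right side unchanged because any user's rate can be set to zero. Since $\CT$ is closed and convex, $\ell_1$--$\ell_\infty$ duality shows that $\bR$ is within $\ell_1$ distance $\gamma$ of $\CT$. This is the second claim. Applying it with $(f-\gamma,0)$ in place of $(f,\gamma)$ gives the third.

\subsection{Proof of Proposition~\ref{prop:inner}}

We first suppose that all batteries start full, and remove this assumption at the end.

\subsubsection{The strategy}
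Consider one user and drop its index. Put $a=\alpha\B=\ell Q$. Divide time into frames of $\ell$ slots, and let $S_m$ be the energy that arrives in frame $m$. Define
\[
D_1=0,\qquad D_{m+1}=\max\{D_m+a-S_m,0\}.
\]
Call frame $m$ \emph{low} if $D_m>\B-3a$. Let $J_m$ be the number of consecutive low frames ending with frame $m$, so that $J_m=0$ if frame $m$ is not low. The user knows $J_m$ before frame $m$ begins. It draws independent vectors $U_m$, uniform on the ball of radius $\sqrt a$ in $\mathbb R^\ell$, and sends $2^{-J_m/2}U_m$ in frame $m$.

\subsubsection{The energy constraints}
Let $r_m$ be the energy stored just before frame $m$, and let $x_m\le a2^{-J_m}$ be the energy spent in it. It suffices to show that $r_m\ge a2^{-J_m}$, which we do by induction on $m$. For each earlier frame $j$, applying \eqref{eq:battery} slot by slot gives
\begin{equation}\label{eq:resid}
r_{j+1}\ge\min\{r_j+S_j,\B\}-x_j .
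\end{equation}
Since $r_1=\B$ and $x_j\le a$, this implies $r_j\ge\B-a-D_j$ for all $j\le m$. If frame $m$ is not low, then $r_m\ge2a$. Otherwise, let $m_0=m-J_m+1$ be the first frame of the current run of low frames. Frame $1$ is not low, so $m_0\ge2$ and $D_{m_0}\le D_{m_0-1}+a\le\B-2a$. Thus $r_{m_0}\ge a$, and \eqref{eq:resid} gives
\[
r_m\ge a-a\sum_{j=1}^{J_m-1}2^{-j}\ge a2^{-J_m}.
\]

\subsubsection{The probability of a low frame}
Let $\theta=L/\B$. By \eqref{eq:ell}, $\E e^{\theta(a-S_m)}=e^{\theta(a-\ell P(L))}\le1/2$. Suppose that $J_m\ge j\ge1$, and let $m-k$ be the last index before $m$ at which $D$ vanishes. Then $k\ge j$ and $\sum_{u=m-k}^{m-1}(a-S_u)=D_m>\B-3a$. The union and Chernoff bounds give
\[
\Pr(J_m\ge j)\le\sum_{k\ge j}2^{-k}e^{-\theta(\B-3a)}=2^{1-j}\delta .
\]
In particular,
\begin{equation}\label{eq:J}
\Pr(J_m\ge1)\le\delta,\qquad\E J_m\le2\delta .
\end{equation}

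\subsubsection{The mutual information}
Let $n$ be a multiple of all the $\ell_i$. We now write $U_i\in\mathbb R^n$ for the concatenated vectors of user $i$, $X_i\in\mathbb R^n$ for its input, $\mathbf J_i$ for its sequence of exponents, and $\bar J_i$ for their average. The $U_i$ are independent of each other and of the arrivals. The output depends on $U_i$ only through the strategy that $U_i$ defines, so we may use these vectors in place of the strategies when computing $g$. We have
\begin{align}
h(Y^n\mid U_{\mi^c})&\ge h\Big(\sum_{i\in\mi}X_i+N^n\,\Big|\,\mathbf J_{\mk}\Big)\nonumber\\
&\stackrel{(i)}{\ge}h(N^n)+\frac n2\,\E\log\Big(1+\sum_{i\in\mi}\kappa(\ell_i)2^{-\bar J_i}Q_i\Big)\nonumber\\
&\stackrel{(ii)}{\ge}h(N^n)+\frac n2\log\Big(1+\sum_{i\in\mi}\kappa(\ell_i)4^{-\delta_i}Q_i\Big).\label{eq:h1}
\end{align}
Here (i) is the entropy power inequality in $\mathbb R^n$, which applies because the $X_i$ are independent given $\mathbf J_{\mk}$. Step (ii) uses \eqref{eq:J} and Jensen's inequality, since the logarithm is a convex function of $(\bar J_i)_{i\in\mi}$.

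Next let $\mathcal S\subseteq\mk$ be any set, possibly empty. The sequence $\mathbf J_i$ is determined by which frames are low, so $H(\mathbf J_i)\le(n/\ell_i)\delta_i\log(e/\delta_i)$. The vectors $X_i-U_i$ have mean zero, are uncorrelated across users, and satisfy $\E\|X_i-U_i\|^2\le n\delta_iQ_i$. By the Gaussian maximum entropy bound,
\begin{align}
h(Y^n\mid U_{\mk})&\le H(\mathbf J_{\mathcal S})+h\Big(N^n+\sum_{i\notin\mathcal S}(X_i-U_i)\Big)\nonumber\\
&\le h(N^n)+n\sum_{i\in\mathcal S}\frac{\delta_i}{\ell_i}\log\frac e{\delta_i}+\frac{n\log e}{2}\sum_{i\notin\mathcal S}\delta_iQ_i .\label{eq:h2}
\end{align}
For the best $\mathcal S$ the right side equals $h(N^n)+n\sum_ic_i$. Subtracting \eqref{eq:h2} from \eqref{eq:h1} proves \eqref{eq:inner}, with $\epsilon=0$, for full initial batteries.

\subsubsection{Empty initial batteries}
Precede the block by $n_0$ silent slots. A user whose battery is then full follows the strategy above, and any other user stays silent. The indicators of a full battery are independent of $U_{\mk}$ and of the later arrivals, and their joint entropy is at most $K$. Conditioning on them shows that each mutual information is at least $\Pr(\text{all batteries are full})$ times its previous value, minus $K$. This probability tends to one as $n_0\to\infty$, because every $\mu_i>0$. Dividing by $n+n_0$ and taking first $n_0$ and then $n$ large completes the proof.

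\section{Capacity Outer Bound}\label{app:outer}

In this appendix we prove Proposition~\ref{prop:outer}. Information is measured in nats. We begin with a lemma.

\begin{lemma}\label{lem:hell}
Let $\Delta$ and $Z$ be independent zero-mean vectors in $\mathbb R^T$. Suppose that $\Delta$ takes finitely many values, that $Z$ has a density and a nonsingular covariance matrix $\Sigma$, and that $\Delta^\top\Sigma^{-1}\Delta\le1$. Then $I(\Delta;\Delta+Z)\ge\frac17\E[\Delta^\top\Sigma^{-1}\Delta]$.
\end{lemma}

\begin{proof}
Fix a value $x\ne0$ of $\Delta$ and put $v=x^\top\Sigma^{-1}x\le1$. Let $p_x$ and $p$ be the densities of $x+Z$ and $\Delta+Z$, and let $\psi(y)=x^\top\Sigma^{-1}y-v/2$. Under $p_x$, the function $\psi$ has mean $v/2$ and variance $v$. Under $p$ it has mean $-v/2$ and variance $v+\E(x^\top\Sigma^{-1}\Delta)^2\le2v$. Hence $\int\psi^2(p_x+p)\le3v+v^2/2\le7v/2$. By the Cauchy--Schwarz inequality,
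\[
v^2=\Big(\int\psi\,(p_x-p)\Big)^2\le2\int\psi^2(p_x+p)\int(\sqrt{p_x}-\sqrt p)^2\le7v\int(\sqrt{p_x}-\sqrt p)^2 .
\]
Therefore $D(p_x\|p)\ge-2\ln\int\sqrt{p_xp}\ge\int(\sqrt{p_x}-\sqrt p)^2\ge v/7$. Averaging over $x$ proves the lemma.
\end{proof}

\subsection{Reduction to One Window}

By Fano's inequality it suffices to bound $\frac1nI(W_{\mk};Y^n)$ for an arbitrary code. After appending silent slots, we may assume that $T$ divides $n$. Split the block into windows of length $T$ and fix one of them. Let $X_i,N,Y\in\mathbb R^T$ be the inputs, noise and output in this window, and let $S_i$ be the energy that reaches user $i$ during it. By \eqref{eq:battery},
\begin{equation}\label{eq:energy}
\|X_i\|^2\le\B+S_i .
\end{equation}
Call user $i$ \emph{exceptional} if $\B+S_i>\xi$. Let $V_i$ consist of $W_i$, the arrivals of user $i$ before the window, the indicator that it is exceptional, and, if it is exceptional, its arrivals in the window. The pairs $(V_i,X_i)$ are independent across users. Write $V=(V_1,\dots,V_K)$.

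Given $V$, the earlier outputs depend only on earlier noise. So the entropy of $Y$ given $W_{\mk}$ and the earlier outputs is at least $h(Y\mid V)$. By the chain rule,
\begin{equation}\label{eq:windows}
I(W_{\mk};Y^n)\le\sum_{\text{windows}}\big(h(Y)-h(Y\mid V)\big).
\end{equation}
Define
\[
\Delta_i=X_i-\E[X_i\mid V_i],\qquad C_i=\E[\Delta_i\Delta_i^\top],\qquad C=\sum_iC_i .
\]
An exceptional user has $\Delta_i=0$, and any other user has $\|X_i\|^2\le\xi$. Hence $\|\Delta_i\|^2\le4\xi\le\sigma$ always. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $C$ with eigenvalue at most $\lambda\sigma$, and write its rank as $(1-\beta)T$.

\subsection{Lower Bound on $h(Y\mid V)$}

Let $\tilde N\sim\mathcal N(0,\sigma\mathsf I)$ be independent of everything else. For $0\le i\le K$ put $Z_i=\tilde N+\sum_{j>i}\Delta_j$, which has covariance $\Sigma_i=\sigma\mathsf I+\sum_{j>i}C_j$. Then
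\begin{align}
h(Y\mid V)-h(N)&=I\Big(\Delta_{\mk};\sum_i\Delta_i+N\,\Big|\,V\Big)\nonumber\\
&\stackrel{(i)}{\ge}\sum_iI(\Delta_i;\Delta_i+Z_i\mid V)
\stackrel{(ii)}{\ge}\sum_iI(\Delta_i;\Delta_i+Z_i\mid V_i)\nonumber\\
&\stackrel{(iii)}{\ge}\frac17\sum_i\tr(\Sigma_i^{-1}C_i)
\stackrel{(iv)}{\ge}\frac17\sum_i\ln\frac{\det\Sigma_{i-1}}{\det\Sigma_i}\nonumber\\
&=\frac17\ln\det(\mathsf I+C/\sigma)\ \ge\ \frac{\beta T}{7}\ln\lambda .\label{eq:penalty}
\end{align}
In (i) we replace $N$ by the stronger noise $\tilde N$, and then use the chain rule and the independence of the $\Delta_i$ given $V$. Step (ii) holds because $(V_j)_{j\ne i}$ is independent of $(V_i,\Delta_i)$. Step (iii) is Lemma~\ref{lem:hell}, applied for each value of $V_i$; note that $Z_i$ is independent of $(V_i,\Delta_i)$ and that $\Sigma_i\succeq\sigma\mathsf I$. Step (iv) is $\tr M\ge\ln\det(\mathsf I+M)$ for $M=\Sigma_i^{-1/2}C_i\Sigma_i^{-1/2}$.

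\subsection{Upper Bound on $h(Y)$}

We compare $X_i$ with the average signal that the user sends when little energy arrives. Define a function $X_i'$ of $V_i$ as follows. Put $X_i'=X_i$ if user $i$ is exceptional, and $X_i'=\E[X_i\mid V_i,\,S_i\le s]$ otherwise. In the second case $\Pr(S_i\le s\mid V_i)\ge\delta$, because $\B+s\le\xi$ and the arrivals in the window are independent of the message and of the earlier arrivals. By \eqref{eq:energy},
\begin{equation}\label{eq:Xp}
\E\|X_i'\|^2\le\B+s+\E\big[(\B+S_i)\mathbf 1\{\B+S_i>\xi\}\big]\le TA .
\end{equation}
For a user who is not exceptional, $X_i-X_i'=\Delta_i-\E[\Delta_i\mid V_i,\,S_i\le s]$. Jensen's inequality then gives
\[
\E\big[\|\Pi(X_i-X_i')\|^2\mid V_i\big]=\E\big[\|\Pi\Delta_i\|^2\mid V_i\big]+\big\|\E[\Pi\Delta_i\mid V_i,\,S_i\le s]\big\|^2\le\frac2\delta\,\E\big[\|\Pi\Delta_i\|^2\mid V_i\big].
\]
For an exceptional user the left side is zero. Consequently
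\begin{equation}\label{eq:diff}
\sum_i\E\|\Pi(X_i-X_i')\|^2\le\frac2\delta\tr(\Pi C)\le\frac{2T\lambda\sigma}{\delta}.
\end{equation}
Put $G_1=1+(\sqrt{KA}+\sqrt{2\lambda\sigma/\delta})^2$ and $G_2=1+K\mu+K\B/T$. The inputs are independent, so their covariances add. By \eqref{eq:Xp}, \eqref{eq:diff} and Minkowski's inequality, the covariance of $\Pi Y$ has trace at most $TG_1$. By \eqref{eq:energy}, the covariance of $(\mathsf I-\Pi)Y$ has trace at most $TG_2$. Applying the Gaussian maximum entropy bound in each of the two subspaces gives
\begin{equation}\label{eq:hY}
h(Y)-h(N)\le\frac T2\Big[(1-\beta)\ln\frac{G_1}{1-\beta}+\beta\ln\frac{G_2}{\beta}\Big],
\end{equation}
where a term with zero weight is omitted. Subtracting \eqref{eq:penalty} and using the concavity of the logarithm, we obtain
\[
h(Y)-h(Y\mid V)\le\frac T2\Big[(1-\beta)\ln\frac{G_1}{1-\beta}+\beta\ln\frac{\lambda^{-2/7}G_2}{\beta}\Big]\le\frac T2\ln\big(G_1+\lambda^{-2/7}G_2\big).
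\]
The right side does not depend on the window or on the code. Together with \eqref{eq:windows}, this proves \eqref{eq:outer}.

\section{Evaluation of the Bounds}\label{app:gap}

We repeatedly use $\log(1+x/c)\ge\log(1+x)-\log c$, valid for $x\ge0$ and $c\ge1$.

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Apply Proposition~\ref{prop:inner} with a common value $L_i=L$, hence a common $\delta$, and with
\[
\ell_i=\Big\lceil\Big(\alpha+\frac{\ln2}L\Big)\frac{(1+L)\B_i}{\mu_i}\Big\rceil .
\]
By \eqref{eq:P}, condition \eqref{eq:ell} holds, and
\begin{equation}\label{eq:choice}
\ell_i\ge\alpha L+\ln2,\qquad\frac{\mu_i}{Q_i}\le\frac1\alpha+\Big(1+\frac{\ln2}{\alpha L}\Big)(1+L).
\end{equation}

First take $\alpha=1/6$ and $L=2\ln(8K)\ge6\ln2$, so that $\delta=1/(8K)$. Then $\ell_i\ge2$, and so $\kappa(\ell_i)\ge1/e$. Also $\ln(e/\delta)=1+L/2\le3\ell_i$, so $\sum_ic_i\le\frac38\log e$. Finally, $\mu_i/Q_i\le8+6\ln2+L\le2(\ln K+9)$. Apart from $\epsilon$, the right side of \eqref{eq:inner} therefore falls short of $\frac12\log(1+\sum_{i\in\mi}\mu_i)$ by at most
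\[
\tfrac12\log\big(2(\ln K+9)\big)+\tfrac12\log e+\tfrac18+\tfrac38\log e<\tfrac12\log(\ln K+9)+1.9 .
\]

Second, for $\ln K>9$ take
\begin{equation}\label{eq:asym}
\alpha=\frac1{\sqrt{\ln K}},\qquad L=\frac{\ln K+\ln\ln K}{1-3\alpha},\qquad\text{so that}\quad\delta=\frac1{K\ln K}.
\end{equation}
By \eqref{eq:choice}, $\ell_i\ge\alpha L\ge\sqrt{\ln K}$. Hence $\kappa(\ell_i)4^{-\delta}\to1$, $\mu_i/Q_i\le(1+o(1))\ln K$, and
\[
\sum_ic_i\le\frac{(1+L)\log e}{\alpha L\ln K}\to0,
\]
all uniformly over channels. The shortfall is now at most $\frac12\log\ln K+o(1)$. Let $\gamma_K$ be the smaller of the available bounds and apply Lemma~\ref{lem:chain}.

\subsection{Proof of Theorem~\ref{thm:const}}

\subsubsection{Inner bounds}
Fix an ordering of the users and put $\nu=\mu/(1+\B)$. In Proposition~\ref{prop:inner} take $\alpha=1/6$. Give the $j$th user $L_j=8\Lambda_j$ and the smallest $\ell_j$ allowed by \eqref{eq:ell}. Then $\delta_j=(e+j\nu)^{-4}\le e^{-4}$. Since $\Lambda_j\ge1$, $P(8\Lambda_j)\ge P(\Lambda_j)/8$ and $P(\Lambda_j)\le\B$, for $j\le k$ we have
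\[
\frac1{Q_j}\le\frac6{\B}+\frac{1+\frac34\ln2}{P(8\Lambda_j)}\le\frac{18.2}{P(\Lambda_j)}\le\frac{18.2}{P(\Lambda_k)} .
\]
From \eqref{eq:P} and \eqref{eq:ell} we also get $(1+4\Lambda_j)/\ell_j\le24\Lambda_j\mu/\B$ and $Q_j\le\mu$. Using $\min\{x/\B,y\}\le(x+y)/(1+\B)$, and comparing a decreasing sum with an integral,
\[
\frac1{\log e}\sum_jc_j\le\sum_{j\ge1}\nu\,\frac{24\ln(e+j\nu)+\frac12}{(e+j\nu)^4}\le\int_e^\infty\frac{24\ln y+\frac12}{y^4}\,dy=\frac{65}{6e^3}<0.54 .
\]
Since $\frac12\log18.2+\frac12\log\frac{\pi e}2+e^{-4}+0.54\log e<4$, inequality \eqref{eq:inner} gives $g(\mi_k)\ge F(k)-4$ for all $k$. Now apply Lemma~\ref{lem:chain} with $f(\mi)=F(|\mi|)+3$ and $\gamma=7$. This argument does not use independence.

\subsubsection{Outer bounds}
For independent users, $R(\mi)$ is at most the sum-capacity of the channel with only the users in $\mi$, because the receiver of that channel can simulate the other users and add their signals. It thus suffices to prove $\Cs\le F(K)+3$ for every $K$.

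Write $L=\Lambda_K$ and $P=P(L)$. If $L\le63$ or $P>\B/2$, then $\mu\le64P$ by \eqref{eq:P}, and the claim follows from $\CT\subseteq\Cu$. Otherwise apply Proposition~\ref{prop:outer} with
\[
T=\Big\lfloor\frac{\B}{2P}\Big\rfloor\ge\frac{\B}{4P},\qquad s=\B,\qquad\xi=\B L^2,\qquad\lambda=e^{L/4}.
\]
We have $e^{-L/2}\le e^{-LPT/\B}=\E e^{-LS/\B}\le\delta+e^{-L}$, so $\delta\ge\frac12e^{-L/2}$. By \eqref{eq:P}, $T\mu\le\B(1+L)/2$. Hence
\[
\E[(\B+S)^2]\le(\B+T\mu)^2+T\mu\B\le\B^2L^2,\qquad A\le3\B/T\le12P .
\]
For $L\ge63$ one has $16L^2(1+L)\le0.6\,e^{L/4}$ and $5+L\le e^{L/14}$. Therefore
\[
\frac{2\lambda\sigma}{\delta}\le16L^2e^{3L/4}(1+\B)\le\frac{(e^L-e)(1+\B)}{1+L}=\frac{K\mu}{1+L}\le KP,
\]
and the last term in \eqref{eq:outer} is at most $e^{-L/14}(1+(5+L)KP)\le1+KP$. The argument of the logarithm in \eqref{eq:outer} is thus at most $2+21KP\le64(1+KP)$, as required.

\section{Sum-Capacity for a Large Number of Users}\label{app:sum}

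\subsection{Proof of Theorem~\ref{thm:sum}}

All asymptotic estimates below are uniform in $\B\ge b$.

\subsubsection{Upper bound}
If $p_0=1$, then $\mu=e_0$ and we use $\CT\subseteq\Cu$. Otherwise fix $\eta\in(0,1)$ and apply Proposition~\ref{prop:outer} with
\[
T=\Big\lfloor\frac{(1-\eta)\ln K}{\ln(1/p_0)}\Big\rfloor,\qquad s=Te_0,\qquad\xi=(T+1)^3\B,\qquad\lambda=K^{\eta/2}.
\]
Then $\delta=p_0^T\ge K^{\eta-1}$. Since $\B+S\le(T+1)\B$, we have $A=e_0+(1+o(1))\B/T$. The quantities $1$ and $2\lambda\sigma/\delta$ and the last term in \eqref{eq:outer} are all $O(\B K^{1-\eta/7})$, which is $o(KA)$. Hence
\[
\Cs\le\frac12\log\bigg(K\Big(e_0+\frac{\B\ln(1/p_0)}{(1-\eta)\ln K}\Big)\bigg)+o(1).
\]
Letting $\eta\to0$ gives the upper bound.

\subsubsection{Lower bound when $e_0=0$}
Here $p_0<1$, and $LP(L)/\B\to\ln(1/p_0)$ as $L\to\infty$. Apply Proposition~\ref{prop:inner} with the parameters \eqref{eq:asym} and the smallest $\ell$ allowed by \eqref{eq:ell}. Then
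\[
\ell=(1+o(1))\frac{\alpha L}{\ln(1/p_0)}\to\infty,\qquad Q=(1+o(1))\frac{\B\ln(1/p_0)}{\ln K}.
\]
Moreover, $\kappa(\ell)4^{-\delta}\to1$ and $\sum_ic_i=O(1/\ell)$. Taking $\mi=\mk$ in \eqref{eq:inner} gives the lower bound.

\subsubsection{Lower bound when $e_0>0$}
The claimed value is now $\frac12\log(Ke_0)+o(1)$. Fix $\eta\in(0,1)$, take $n=1$, and let user $i$ send $\sqrt{e_0}\,\zeta_i$, where the $\zeta_i$ are independent and uniform on $\{x:1-\eta\le|x|\le1\}$. This satisfies \eqref{eq:battery} for every arrival. The entropic central limit theorem \cite{barron} states that $h(K^{-1/2}\sum_i\zeta_i)\to\frac12\log(2\pi e\,\E\zeta_1^2)$ for i.i.d.\ zero-mean variables with finite variance and finite differential entropy. Therefore
\[
\Cs\ge h\Big(\sqrt{e_0}\sum_i\zeta_i\Big)-\frac12\log(2\pi e)\ge\frac12\log\big(Ke_0(1-\eta)^2\big)+o(1).
\]
Letting $\eta\to0$ completes the proof.

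\subsection{Proof of Theorem~\ref{thm:main}(b)}

Choose $q\in(0,1)$ so small that $\frac12\log\big(\frac1q\ln\frac1{1-q}\big)<\epsilon$. Take $K$ independent users with $\B=K$, and let $E=\B$ with probability $q$ and $E=0$ otherwise. Thus $\mu=qK$. Write $C_K=\frac12\log(1+K\mu)$. By Theorem~\ref{thm:sum}, for all large $K$,
\begin{equation}\label{eq:last}
C_K-\Cs=\frac12\log\ln K-\frac12\log\Big(\frac1q\ln\frac1{1-q}\Big)+o(1)>\gamma .
\end{equation}
By concavity, the vector with all rates equal to $C_K/K$ lies in $\Cu$. Hence $d(\Cu)>\gamma$.

Now consider the vector with all rates equal to $\rho=(C_K-\gamma)/K$. The function $k\mapsto\frac12\log(1+k\mu)-\gamma-k\rho$ is concave and vanishes at $k=K$. For large $K$ it is positive at $k=1$, since $\mu=qK$. The vector therefore lies in $\Cl(\gamma)$. By \eqref{eq:last} its sum rate exceeds $\Cs$, so $\Cl(\gamma)\not\subseteq\CT$.

\end{document}
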